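\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\lsp}{sp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Proper actions and products of operators]{Proper actions on imprimitivity bimodules\\ and products of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Huef, Raeburn and Williams showed that a proper action on an imprimitivity bimodule yields a Morita equivalence between an ideal in a reduced crossed product and a generalized fixed-point algebra, and that for saturated actions this equivalence factors as a tensor product. We give a short, self-contained proof of both theorems. Using an operator introduced by Exel, we realize all the bimodules involved as spaces of Hilbert-space operators. The analysis then reduces to Fatou's lemma and one change of variable, and the decomposition follows from one pointwise identity. The argument also shows that the decomposition does not require saturation.
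\end{abstract}

\maketitle

\section{Introduction}

Imprimitivity bimodules are usually obtained by completion. One writes down two actions and two inner products on a convenient vector space, and then has to show that the inner products are positive and the actions bounded. If the vector space consists of Hilbert-space operators, and the four operations are given by composition, these properties are automatic. Tensor products become easy too, because they are given by composition as well.

Here we apply this principle to the two main theorems of an Huef, Raeburn and Williams in \cite{hrw}. Suppose that a locally compact group $G$ acts on an imprimitivity bimodule ${}_AX_B$, and that the action is proper with respect to a dense subspace $X_0$. Their first theorem \cite[Theorem~3.16]{hrw}, which extends one of Rieffel \cite{rie}, completes $X_0$ to a Morita equivalence $\overline{X_0}$ between an ideal in $A\rtimes_rG$ and a generalized fixed-point algebra $D\subset M(B)$. Their second \cite[Theorem~4.1]{hrw} compares $\overline{X_0}$ with Rieffel's bimodule for the subalgebra $B_1=\lsp\langle X_0,X_0\rangle_B$: when the action is saturated,
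\begin{equation}\label{intro-iso}
(X\rtimes_rG)\otimes_{B\rtimes_rG}\overline{B_1}\cong\overline{X_0}.
\end{equation}
The proof in \cite{hrw} verifies the bimodule axioms one at a time, and has to move integrals between two different completions of $X_0$. The isomorphism \eqref{intro-iso} is then obtained by applying the first theorem to $X\oplus B$ and using the Rieffel correspondence.

The best alternative we know comes from the work of Exel \cite{exel} and Meyer \cite{meyer}, and our main tool is theirs. Exel represents an element $x$ of a $C^*$-algebra, when the translates of $x^*x$ are suitably integrable, by the operator $T_x$ which applies all the translates of $x$ to a vector, and he observes that these operators form an imprimitivity bimodule \cite[\S2]{exel}. (The same formula underlies \cite[Lemma~3.7]{hrw}.) Meyer develops this into a theory of square-integrable Hilbert modules, which includes a tensor-product theorem whose isomorphism is a composition of operators \cite[\S7]{meyer}. To reach the theorems of \cite{hrw} by that route, one sets up square-integrable elements and their adjointable operators on the Hilbert module $L^2(G,A)$ \cite[\S4]{meyer}, and shows that $X_0$ gives such elements of the dual module \cite[Proposition~6.5]{meyer}. One then applies the tensor-product theorem. Finally, since Meyer's modules are by definition generated over the crossed product, one identifies them with $\overline{X_0}$ and $\overline{B_1}$. For actions on algebras, identifications of this kind are made by Buss and Echterhoff \cite[\S2]{be}.

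We keep the operators $T_x$ and their formulas, for which we claim no originality, and dispense with the theory around them. There are two simplifications. First, the definition of properness bounds $T_x$ directly, by Fatou's lemma, so we need neither strict-unconditional integrals nor square-integrability in Hilbert modules. Second, the decomposition needs no tensor-product theorem. If $Z$ and $Y$ are the closed spaces of operators coming from $X_0$ and $B_1$, then the definition of $B_1$ as a span of inner products translates into
\[
Y=\overline{\lsp}\;(X\rtimes_rG)^*Z.
\]
Multiplying this equation by $X\rtimes_rG$ gives \eqref{intro-iso}. Multiplying it by its adjoint, in the two possible orders, shows that the two fixed-point algebras are equal and that the two notions of saturation agree. In particular, the saturation hypothesis in \cite[Theorem~4.1]{hrw} can be dropped, as one would expect from \cite{meyer} and \cite{be}.

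In \S\ref{background} we fix a regular representation and record some standard facts. We prove the Morita equivalence in \S\ref{proper} and the decomposition in \S\ref{decomp}. From the literature we use only the basic constructions of linking algebras, internal tensor products and reduced crossed products, as in \cite{rw} and \cite{wil}. No result about proper or integrable actions is assumed.

\section{Background on bimodules of operators}\label{background}

We write $[S]$ for the norm-closed linear span of a set $S$ of operators or vectors. Our first lemma is the familiar observation about ternary rings of operators (see \cite{zettl}).

\begin{lemma}\label{tro}
Let $Z$ be a closed space of bounded operators between two Hilbert spaces such that $ZZ^*Z\subset Z$. Then $[ZZ^*]$ and $[Z^*Z]$ are $C^*$-algebras, and $Z$ is a $[ZZ^*]$--$[Z^*Z]$ imprimitivity bimodule, with actions given by composition and inner products $zw^*$ and $z^*w$. Moreover, $Z=[ZZ^*Z]$.
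\end{lemma}

\begin{proof}
By hypothesis, the self-adjoint spaces $[ZZ^*]$ and $[Z^*Z]$ are closed under multiplication and act on $Z$. The axioms now amount to associativity, positivity of $zz^*$ and $z^*z$, and $\|zz^*\|=\|z\|^2=\|z^*z\|$. If $(u_i)$ is an approximate identity for $[ZZ^*]$, then $\|z-u_iz\|^2=\|(1-u_i)zz^*(1-u_i)\|\to0$, which gives the last assertion.
\end{proof}

From now on, $(X,\gamma)$ is a Morita equivalence between dynamical systems $(A,G,\alpha)$ and $(B,G,\beta)$. We view $A$, $X$ and $B$ as corners of the linking algebra
\[
L=\begin{pmatrix}A&X\\X^*&B\end{pmatrix}.
\]
Thus the module actions are products in $L$, the inner products are ${}_A\langle x,y\rangle=xy^*$ and $\langle x,y\rangle_B=x^*y$, and
\[
[XX^*]=A,\qquad [X^*X]=B,\qquad [AX]=X=[XB],\qquad BX=0.
\]
The three actions combine to a continuous action on $L$, which we also call $\gamma$.

Represent $L$ faithfully and nondegenerately on a Hilbert space $\KK$, and put $\HH:=[B\KK]$. Then $M(B)$ acts faithfully on $\HH$, and we let it act as $0$ on $\HH^\perp$. Since $X=[XB]$, the right action of $M(B)$ on $X$ is composition, and every $v\in X+B$ vanishes on $\HH^\perp$, so that $v^*\KK\subset\HH$.

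The right-regular representation $(\pi,\rho)$ of $(L,G,\gamma)$ on $L^2(G,\KK)$ is
\[
(\pi(m)\xi)(s)=\gamma_s(m)\xi(s),\qquad(\rho_t\xi)(s)=\Delta(t)^{1/2}\xi(st).
\]
Its integrated form $\Lambda(f)=\int_G\pi(f(t))\rho_t\,dt$ is given, for continuous $f\in L^1(G,L)$ and $\xi\in C_c(G,\KK)$, by the usual formula
\begin{equation}\label{regular}
(\Lambda(f)\xi)(s)=\int_G\gamma_s(f(t))\,\xi(st)\,\Delta(t)^{1/2}\,dt.
\end{equation}
(Paired with an element of $C_c(G,\KK)$, both sides give the integral of the same function in $C_c(G\times G)$.) For a closed invariant subspace $S$ of $L$ we put $S\rtimes_rG:=[\Lambda(L^1(G,S))]$, and we abbreviate
\[
\cA:=A\rtimes_rG,\qquad\cX:=X\rtimes_rG,\qquad\cB:=B\rtimes_rG.
\]
Because $A$ and $B$ act faithfully on $\KK$, the algebras $\cA$ and $\cB$ are the reduced crossed products \cite[\S7.2]{wil}. The reduced Combes bimodule is the completion of $C_c(G,X)$ in the reduced norm, with the operations inherited from the $*$-algebra $C_c(G,L)$ (see \cite{combes} or \cite[\S4]{hrw}). Since $\Lambda$ is a $*$-homomorphism, that bimodule is $\cX$, with the operations of Lemma~\ref{tro}.

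\begin{lemma}\label{cp}
\textnormal{(1)} We have $[\pi(X^*)\cA]=\cX^*$, $[\cX\cX^*]=\cA$ and $[\cX^*\cX]=\cB$.

\textnormal{(2)} If $J$ is a closed self-adjoint subspace of $\cA$ such that $\pi(A)J\subset J$ and $\rho_tJ\subset J$ for all $t\in G$, then $J$ is an ideal in $\cA$.
\end{lemma}

\begin{proof}
(1) Let $S$ and $S'$ be closed invariant subspaces of $L$. The functions $t\mapsto\varphi(t)mn$ with $\varphi\in C_c(G)$, $m\in S$ and $n\in S'$ span a dense subspace of $L^1(G,[SS'])$, and $\pi(m)\Lambda(f)=\Lambda(mf)$. Hence $[\pi(S)(S'\rtimes_rG)]=[SS']\rtimes_rG$. In particular, $[\pi(X^*)\cA]=X^*\rtimes_rG=\cX^*$ and $[\pi(X)\cB]=\cX$. Therefore $[\cX\cX^*]=[\cA\pi(A)\cA]=\cA$ and $[\cX^*\cX]=[\cB\pi(B)\cB]=\cB$.

(2) For $g\in C_c(G,A)$, the operator $\rho_t\Lambda(g)=\Lambda\big(\alpha_t(g(t^{-1}\,\cdot\,))\big)$ is norm continuous in $t$. By density, so is $\rho_tR$ for every $R\in\cA$. Thus for $R\in J$ and $f\in C_c(G,A)$, the product $\Lambda(f)R=\int_G\pi(f(t))\rho_tR\,dt$ is the integral of a function in $C_c(G,J)$, and belongs to $J$. So $J$ is a self-adjoint left ideal, and hence an ideal.
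\end{proof}

\section{Proper actions and Morita equivalence}\label{proper}

We call a continuous function $f:G\to L$ \emph{$\Delta$-integrable} if both $f$ and $\Delta^{-1/2}f$ are integrable. For a dense $*$-subalgebra $B_0$ of $B$, we write $M(B_0)^\beta$ for the set of $\beta$-fixed $d\in M(B)$ such that $dB_0\subset B_0$ and $B_0d\subset B_0$. In this notation, \cite[Definition~3.1]{hrw} reads as follows.

\begin{definition}\label{def-proper}
Let $A_0\subset A$ and $B_0\subset B$ be dense invariant $*$-subalgebras, and let $X_0\subset X$ be a dense invariant subspace which is an $A_0$--$B_0$ pre-imprimitivity bimodule for the operations of $X$. Then $\gamma$ is \emph{proper} with respect to ${}_{A_0}(X_0)_{B_0}$ if, for all $x,y\in X_0$,
\begin{enumerate}
\item[(P1)] $s\mapsto x\gamma_s(y)^*$ is $\Delta$-integrable;
\item[(P2)] $s\mapsto\gamma_s(x)b$ is $\Delta$-integrable for each $b\in B_0$;
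\item[(P3)] some $\langle x,y\rangle_D\in M(B_0)^\beta$ satisfies $X_0\langle x,y\rangle_D\subset X_0$ and
\[
b\langle x,y\rangle_D=\int_Gb\beta_s(x^*y)\,ds\quad\text{for each }b\in B_0.
\]
\end{enumerate}
\end{definition}

The integral in (P3) converges absolutely by (P2). Rieffel's definition of properness of $\beta$ with respect to $B_0$ \cite[Definition~1.2]{rie} consists of (P1) and (P3) for ${}_{B_0}(B_0)_{B_0}$.

Assume for the rest of the paper that $\gamma$ is proper. Then $B_1:=\lsp X_0^*X_0$ is an invariant $*$-subalgebra of $B_0$, and is dense in $B$. A multiplier is determined by its products with $B_0$, so $x^*y\mapsto\langle x,y\rangle_D$ extends to a well-defined linear map $I:B_1\to M(B_0)^\beta$ such that
\begin{equation}\label{average}
bI(c)=\int_Gb\beta_s(c)\,ds\quad\text{for $b\in B_0$ and $c\in B_1$.}
\end{equation}
Its range $D_0$ satisfies $X_0D_0\subset X_0$, and hence also $B_1D_0\subset B_1$.

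To treat $X_0$ and $B_1$ together, we work with the invariant subspace $V:=X_0+B_1$ of $L$. Since $BX=0$, we have $V^*V\subset B_1$. Every element of $V$ is a sum of products $mx$ with $x\in X_0$ and $m\in X_0^*\cup\{1\}$, and for two such products
\[
\|mx\,\gamma_s(ny)^*\|\le\|m\|\,\|n\|\,\|x\gamma_s(y)^*\|.
\]
Thus (P1) implies that
\begin{equation}\label{integrable}
s\mapsto v\gamma_s(w)^*\ \text{ is $\Delta$-integrable for all $v,w\in V$.}
\end{equation}
In particular, $e_{v,w}(s):=\Delta(s)^{-1/2}v\gamma_s(w)^*$ defines a continuous function in $L^1(G,L)$. The spaces
\[
E:=\big[\{\Lambda(e_{x,y}):x,y\in X_0\}\big]\subset\cA\quad\text{and}\quad D:=[D_0]\subset M(B)
\]
are the ones considered in \cite{hrw}. One calls $D$ the \emph{generalized fixed-point algebra}, and says that $\gamma$ is \emph{saturated} if $E=\cA$.

The next proposition contains all the analysis. The operators and formulas are those of \cite{exel} and \cite[\S4]{meyer}, obtained here straight from \eqref{average}.

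\begin{prop}\label{operators}
For $v\in V$, the formula $(T_vh)(s):=\gamma_s(v)h$ defines a bounded operator $T_v:\HH\to L^2(G,\KK)$. The map $v\mapsto T_v$ is linear and injective, and
\begin{equation}\label{products}
T_v^*T_w=I(v^*w),\qquad T_vT_w^*=\Lambda(e_{v,w})\qquad\text{for $v,w\in V$.}
\end{equation}
For $d\in D_0$, $t\in G$, and $m\in L$ such that $mv\in V$, we have
\begin{equation}\label{actions}
T_vd=T_{vd},\qquad\rho_tT_v=\Delta(t)^{1/2}T_{\gamma_t(v)},\qquad\pi(m)T_v=T_{mv}.
\end{equation}
\end{prop}

\begin{proof}
Let $v,w\in V$ and $h\in\HH$. If $k=b^*k'$ with $b\in B_0$ and $k'\in\HH$, then $(\gamma_s(w)h\mid\gamma_s(v)k)=(b\beta_s(v^*w)h\mid k')$. So \eqref{average} gives
\begin{equation}\label{coefficient}
\int_G\big(\gamma_s(w)h\mid\gamma_s(v)k\big)\,ds=\big(I(v^*w)h\mid k\big),
\end{equation}
and by linearity this holds for all $k$ in the dense subspace $\HH_0:=\lsp B_0\HH$ of $\HH$. In particular,
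\[
\int_G\|\gamma_s(v)h\|^2\,ds\le\|I(v^*v)\|\,\|h\|^2
\]
for $h\in\HH_0$. Fatou's lemma, applied along a sequence in $\HH_0$ converging to $h$, extends this inequality to every $h\in\HH$. Thus $T_v$ is well defined and bounded, and \eqref{coefficient} says that $T_v^*T_w=I(v^*w)$.

For $\xi\in C_c(G,\KK)$, taking inner products with $h\in\HH$ shows that $T_w^*\xi=\int_G\gamma_r(w)^*\xi(r)\,dr$. Substituting $r=st$ gives
\[
(T_vT_w^*\xi)(s)=\int_G\gamma_s(v)\gamma_r(w)^*\xi(r)\,dr=\int_G\gamma_s\big(v\gamma_t(w)^*\big)\xi(st)\,dt,
\]
which is $(\Lambda(e_{v,w})\xi)(s)$ by \eqref{regular}. This proves \eqref{products}.

To check \eqref{actions}, apply both sides to $h$ and evaluate at $s$; the first identity uses $\beta_s(d)=d$. Finally, if $T_v=0$, then each continuous function $s\mapsto\gamma_s(v)h$ vanishes identically. So $v$ vanishes on $\HH$ as well as on $\HH^\perp$, and $v=0$.
\end{proof}

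We can now read off \cite[Theorem~3.16]{hrw}.

\begin{thm}\label{morita}
Suppose that $\gamma$ is proper with respect to ${}_{A_0}(X_0)_{B_0}$. Then $E$ is an ideal in $A\rtimes_{\alpha,r}G$, $D$ is a $C^*$-subalgebra of $M(B)$, and $x\mapsto\|\langle x,x\rangle_D\|^{1/2}$ is a norm on $X_0$. The completion $\overline{X_0}$ is an $E$--$D$ imprimitivity bimodule in which, for $x,y,z\in X_0$ and $d\in D_0$, the inner products are $e_{x,y}$ and $\langle x,y\rangle_D$, and
\[
e_{x,y}\cdot z=x\langle y,z\rangle_D,\qquad x\cdot d=xd.
\]
If $\gamma$ is saturated, then $\overline{X_0}$ is an $(A\rtimes_{\alpha,r}G)$--$D$ imprimitivity bimodule.
\end{thm}

\begin{proof}
Since $\|T_x\|^2=\|\langle x,x\rangle_D\|$ and $T$ is injective, we have a norm, and $T$ identifies $\overline{X_0}$ with
\[
Z:=\big[\{T_x:x\in X_0\}\big].
\]
By \eqref{products} and \eqref{actions}, $[ZZ^*]=E$, $[Z^*Z]=D$ and $T_xT_y^*T_z=T_{x\langle y,z\rangle_D}\in Z$. So Lemma~\ref{tro} gives everything except that $E$ is an ideal. Since $X_0$ is invariant under $A_0$ and $G$, \eqref{actions} shows that $\pi(A)Z\subset Z$ and $\rho_tZ\subset Z$. Thus Lemma~\ref{cp}(2) applies to $E=[ZZ^*]$.
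\end{proof}

Lemma~\ref{tro} also gives $Z=[EZ]$. Since $[\cA E]=E$, it follows that
\begin{equation}\label{nondeg}
[\cA Z]=Z.
\end{equation}
So the unique extension to $\cA$ of the action of $E$ on $Z$ is again composition.

\begin{remark}
Equations \eqref{actions} and \eqref{nondeg} show that $A$ acts nondegenerately on $\overline{X_0}$, and that the operators $x\mapsto\Delta(t)^{1/2}\gamma_t(x)$ form a strongly continuous group on $\overline{X_0}$. Indeed, the corresponding statements hold for the actions of $\pi$ and $\rho$ on $\cA$. These are the two points raised in \cite[Remark~3.6]{hrw}.
\end{remark}

\section{The tensor-product decomposition}\label{decomp}

The following theorem contains \cite[Theorem~4.1]{hrw}. There, (3) and (5) are proved for saturated actions, and in general Rieffel's algebra is only shown to be an ideal in $D$.

\begin{thm}\label{decomposition}
Suppose that $\gamma$ is proper with respect to ${}_{A_0}(X_0)_{B_0}$, let $D$ be its generalized fixed-point algebra, and let $B_1=\lsp\langle X_0,X_0\rangle_B$.
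\begin{enumerate}
\item[(1)] The action $\beta$ is proper in Rieffel's sense with respect to $B_1$.
\item[(2)] The action $\gamma$ is proper with respect to ${}_{A_0}(X_0)_{B_1}$, again with generalized fixed-point algebra $D$.
\item[(3)] Rieffel's generalized fixed-point algebra for $\beta$ and $B_1$ is equal to $D$.
\item[(4)] Saturation of $\beta$ with respect to $B_1$ is equivalent to saturation of $\gamma$ with respect to $X_0$.
\item[(5)] There is an isomorphism of $(A\rtimes_{\alpha,r}G)$--$D$ bimodules
\[
\Omega:(X\rtimes_rG)\otimes_{B\rtimes_rG}\overline{B_1}\to\overline{X_0}
\]
which preserves both inner products. If $b,c\in B_1$, $x\in X_0$ and $f(s)=\Delta(s)^{-1/2}x\cdot\beta_s(c^*)$, then
\begin{equation}\label{formula}
\Omega(f\otimes b)=\int_Gf(s)\cdot\beta_s(b)\,\Delta(s)^{1/2}\,ds,
\end{equation}
where the integral converges in $X$ to an element of $X_0$.
\end{enumerate}
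In particular, when $\gamma$ is saturated, $\Omega$ is an isomorphism of $(A\rtimes_{\alpha,r}G)$--$D$ imprimitivity bimodules.
\end{thm}

\begin{proof}[Proofs of \textnormal{(1)} and \textnormal{(2)}]
We know that $B_1D_0\subset B_1$, and $D_0$ is self-adjoint by \eqref{products}. Hence $D_0\subset M(B_1)^\beta$. Now (1) follows from \eqref{integrable} and \eqref{average}, with $I(b^*c)$ as the multiplier associated to $b,c\in B_1$. Part (2) follows too, because replacing $B_0$ by $B_1$ only weakens the remaining conditions, and does not change $\langle x,y\rangle_D$.
\end{proof}

Rieffel's bimodule $\overline{B_1}$ is the completion of $B_1$ for the inner products $e_{b,c}$ and $I(b^*c)$. By Proposition~\ref{operators} these are $T_bT_c^*$ and $T_b^*T_c$, and $T_aT_b^*T_c=T_{aI(b^*c)}$ for $a,b,c\in B_1$. So $T$ identifies $\overline{B_1}$ with
\[
Y:=\big[\{T_b:b\in B_1\}\big],
\]
equipped with the operations of Lemma~\ref{tro}. Rieffel's fixed-point algebra is then $[Y^*Y]$, and $\beta$ is saturated exactly when $[YY^*]=\cB$. The rest of the theorem comes from the following relations between $Y$ and $Z$.

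\begin{lemma}\label{key}
We have $Y=[\cX^*Z]$ and $Z=[\cX Y]$.
\end{lemma}

\begin{proof}
By \eqref{actions}, $T_{x^*y}=\pi(x^*)T_y$ for $x,y\in X_0$. Taking closed spans, and using \eqref{nondeg} and Lemma~\ref{cp}(1), we get
\[
Y=[\pi(X^*)Z]=[\pi(X^*)\cA Z]=[\cX^*Z].
\]
Hence $[\cX Y]=[\cX\cX^*Z]=[\cA Z]=Z$.
\end{proof}

It follows that $[\cB Y]=[\cX^*\cX Y]=[\cX^*Z]=Y$. So $[YY^*]$ is an ideal in $\cB$, and the action of $\cB$ on $\overline{B_1}=Y$ is composition.

\begin{proof}[Proofs of \textnormal{(3)}, \textnormal{(4)} and \textnormal{(5)}]
By Lemma~\ref{key},
\[
[Y^*Y]=[Z^*\cX\cX^*Z]=[Z^*\cA Z]=[Z^*Z]=D,
\]
which is (3). The same lemma gives
\[
[YY^*]=[\cX^*E\cX]\quad\text{and}\quad E=[\cX YY^*\cX^*].
\]
If $E=\cA=[\cX\cX^*]$, the first equation gives $[YY^*]=[\cB\cB]=\cB$. If $[YY^*]=\cB=[\cX^*\cX]$, the second gives $E=[\cA\cA]=\cA$. This proves (4).

For $P,Q\in\cX$ and $R,S\in Y$, the right and left inner products of $P\otimes R$ and $Q\otimes S$ in $\cX\otimes_{\cB}Y$ are by definition
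\[
R^*(P^*Q)S=(PR)^*(QS)\quad\text{and}\quad P(RS^*)Q^*=(PR)(QS)^*.
\]
So $P\otimes R\mapsto PR$ extends to an isometric $\cA$--$D$ bimodule map $\Omega$ which preserves both inner products. Its range is $[\cX Y]=Z$.

The function $f$ in \eqref{formula} is $e_{x,c}$, and
\[
\Lambda(e_{x,c})T_b=T_xT_c^*T_b=T_{xI(c^*b)}.
\]
Thus $\Omega(f\otimes b)$ is the element $xI(c^*b)$ of $X_0$. The right-hand side of \eqref{formula} is $\int_Gx\beta_s(c^*b)\,ds$, which converges in $X$ by \eqref{integrable}. For every $y\in X_0$ we have $y^*x\in B_0$, and so \eqref{average} gives
\[
y^*\int_Gx\beta_s(c^*b)\,ds=y^*xI(c^*b).
\]
Since $X_0$ is dense in $X$, this proves \eqref{formula}.
\end{proof}

\end{document}
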